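\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{steestheorem}{Stees's Theorem}
\newtheorem*{obstheorem}{Obstruction Theorem}
\newtheorem*{dualtheorem}{Poincar\'e--Lefschetz Duality}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mubar}{\overline{\mu}}

\title{\textbf{A cap product proof of the characterization of Milnor's invariants in closed orientable 3-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

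\noindent{\small\textbf{Abstract.}
R.~Stees defined Milnor invariants $\mubar_n$ for links in closed orientable 3-manifolds. He proved that they decide whether an isomorphism of $n^{\text{th}}$ lower central quotients of link groups, respecting peripheral data, lifts to the next quotients. His proof passes through a surface in a 4-dimensional bordism. We give a short proof of the full theorem which uses only duality in the link exteriors. It also computes the obstruction to lifting, which is a pair of cap products.}

\tableofcontents

\section{Introduction}\label{intro}

Milnor's invariants of a link in $S^3$ record how far the lower central quotients of its group, together with its meridians and longitudes, agree with those of the unlink \cite{Milnor}. K.~Orr recast them in terms of maps to spaces built from these quotients \cite{Orr}, and Cha--Orr developed a parallel theory for closed 3-manifolds \cite{ChaOrr}. R.~Stees united the two settings by defining invariants $\mubar_n$ of links in arbitrary closed orientable 3-manifolds \cite{Stees}. They are defined relative to a fixed link $L$ by means of an \emph{$n$-basing}, an identification of $n^{\text{th}}$ lower central quotients which respects the boundary tori. Their characterizing property is the following.

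\begin{steestheorem}[{\cite[Theorem D]{Stees}}, short form]
Let $n\geq2$, and let $L'$ have an $n$-basing relative to $L$. Then $\mubar_n(L')=\mubar_n(L)$ if and only if $L'$ has an $(n+1)$-basing relative to $L$, that is, if and only if $\mubar_{n+1}(L')$ is defined.
\end{steestheorem}

\subsection{New contributions}\label{intro-new}

We reprove this theorem in its full form, stated below as Theorem~\ref{THMmain}. That form allows any coefficient group $G$ and links in different 3-manifolds, and it includes the based and relative statements. No result of \cite{Stees} is assumed.

The invariant $\mubar_n$ is an equivalence class of a homology class $\theta_n$, the image of the fundamental class under a map $e$ from the exterior $E'$ of $L'$ to an aspherical space. The difficulty is to see why $\theta_n$ controls the obstruction $e^*k$ to lifting $e$ by one stage. Our answer is the identity
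\[ e_*\big(e^*k\cap[E']\big)=k\cap\theta_n. \]
Capping with $[E']$ is an isomorphism by duality, and $e_*$ is an isomorphism on first homology because $n\geq2$. So $e^*k$ vanishes exactly when $k\cap\theta_n$ does. This has two consequences.
\begin{itemize}
\item \emph{A shorter proof:} The identity replaces the bordism, transversality, handle attachments, and 4-dimensional duality of \cite[Section 7.1]{Stees}. We also need no spectral sequence. The argument is in Section~\ref{proofs}.
\item \emph{An explicit criterion:} By definition, $\mubar_n$ vanishes when a certain auxiliary link exists in some 3-manifold. Theorem~\ref{THMcap} replaces this condition by two equations.
\end{itemize}

An $n$-basing is described in \cite{Stees} both as a homotopy equivalence of pairs and as a pair of group isomorphisms. The first description can carry more information than the second (Example~\ref{ex}). We work with the first and deduce the theorem for the second in Corollary~\ref{CORalg}. Section~\ref{previous} identifies the ideas taken from earlier work.

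\subsection{Notation}\label{intro-notation}

Fix a group $G$ and an integer $m\geq0$. A \emph{link} is an ordered, oriented, $m$-component link $L$ in a closed, connected, oriented 3-manifold $M$ equipped with a surjection $\pi_1(M)\twoheadrightarrow G$. Its tubular neighborhood is $\nu L$. Its exterior $E$ has an interior basepoint $*$ and a fundamental class $[E]\in H_3(E,\partial E)$. Put
\[ \pi=\pi_1(E),\qquad \Gamma=\Gamma_1=\ker(\pi\twoheadrightarrow G),\qquad \Gamma_{n+1}=[\Gamma,\Gamma_n]. \]
Objects belonging to links $L'\subset M'$ and $L''\subset M''$ carry primes. Maps and homotopies are based. A homomorphism is \emph{over $G$} if it commutes with the surjections to $G$, and a map is over $G$ if its induced homomorphism is. A homeomorphism $\partial E'\to\partial E$ is \emph{admissible} if it preserves orientations, oriented meridians, and the order of the components.

\section{Preliminaries}\label{prelims}

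\subsection{Aspherical models for the lower central quotients}\label{prelims-models}

Attach 2-cells to $E$ to kill $\Gamma_n$, and then attach higher cells to obtain a $K(\pi/\Gamma_n,1)$, denoted $B_n\supset E$. For $r\geq n$ we have the following \emph{extension property}.
\begin{quote}
Every map $E'\to B_n$ over $G$ extends to $B'_r$. Given two maps $B'_r\to B_n$, every homotopy between their restrictions to $E'$ extends to a homotopy between them.
\end{quote}
Indeed, a map over $G$ sends $\Gamma'$ into $\Gamma/\Gamma_n$, so it kills $\Gamma'_r$ and extends over the 2-cells. All other cells in the two extension problems have dimension at least 3, and $B_n$ is aspherical. In particular, the identity of $E$ extends to a map $p:B_{n+1}\to B_n$.

\subsection{Obstructions and duality}\label{prelims-classical}

Beyond elementary homotopy theory, we use two textbook results.

\begin{obstheorem}[{\cite[Chapter VI]{Whitehead}}]
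Let $q:P\to B$ be a fibration over a connected CW complex with fiber a $K(A,1)$, where $A$ is abelian, and let $s$ be a section over a subcomplex $D$. Write $A$ also for the local system of fundamental groups of the fibers. There is a class $k\in H^2(B,D;A)$ such that a map of CW pairs $e:(Y,Z)\to(B,D)$ has a lift $Y\to P$ extending $s\circ e|_Z$ if and only if $e^*k=0$.
\end{obstheorem}

\begin{dualtheorem}[{\cite[Chapter 2]{Wall}}]
For a compact oriented 3-manifold $Y$ and any local system $A$ on $Y$, the map $\cap[Y]:H^2(Y,\partial Y;A)\to H_1(Y;A)$ is an isomorphism.
\end{dualtheorem}

\section{Main results}\label{results}

\subsection{The invariants}\label{results-invariants}

\begin{definition}\label{defbasing}
An \emph{admissible map of level $n$} from $L'$ to $L$ is a map $f:(B'_n,\partial E')\to(B_n,\partial E)$ over $G$ which restricts to an admissible homeomorphism $\partial E'\to\partial E$. We identify admissible maps which are homotopic as maps of pairs. We call $f$ an \emph{$n$-basing} for $L'$ relative to $L$ if it induces an isomorphism $\pi'/\Gamma'_n\to\pi/\Gamma_n$.
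\end{definition}

An admissible map $g$ of level $n+1$ has a \emph{reduction} $\overline g$ of level $n$, obtained by extending $pg|_{E'}$ over $B'_n$. We call $g$ a \emph{lift} of $\overline g$. Basings can be composed, inverted, and reduced (Lemma~\ref{lemgroupoid}).

For an $n$-basing $f$ for $L'$ relative to $L$, set
\[ \theta_n(L',f)=f_*[E']\in H_3(B_n,\partial E). \]
In \cite{Stees} this class is recorded in the space $X_n(L)=B_n\cup_{\partial E}\nu L$: one extends $f|_{E'}$ over the solid tori and takes the image of $[M']$. Since $H_3(\nu L)=0$, the natural map
\[ H_3(X_n(L))\to H_3(X_n(L),\nu L)\cong H_3(B_n,\partial E) \]
is injective. It takes that class to ours, so the two versions are interchangeable.

Let $\cR_n(L)$ be the set of all classes $\theta_n(L',f)$, as $M'$, $L'$, and $f$ vary. If $u$ is an $n$-basing and $g$ is an $(n+1)$-basing for $L''$ relative to $L'$, then by definition
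\begin{equation}\label{eqnatural}
f_*\theta_n(L'',u)=\theta_n(L'',fu),\qquad p'_*\theta_{n+1}(L'',g)=\theta_n(L'',\overline g).
\end{equation}

\begin{definition}[{\cite[Section 3.6]{Stees}}]\label{defmu}
Let $n\geq 2$. For $\theta=\theta_n(L',f)$, put
\[ I_\theta=f_*p'_*\cR_{n+1}(L')\subseteq\cR_n(L). \]
Write $\theta\sim\theta'$ if $\theta'\in I_\theta$. Write $\theta\approx\theta'$ if $\theta\sim a_*\theta'$ for some $n$-basing $a$ for $L$ relative to itself. The \emph{Milnor invariants} $\mubar_n(L',f)$ and $\mubar_n(L')$ are the classes of $\theta_n(L',f)$ under $\sim$ and $\approx$, respectively. They \emph{vanish} if they equal $\mubar_n(L,\id)$ and $\mubar_n(L)$, respectively.
\end{definition}

That this definition makes sense is part of the theorem.

\subsection{Determination of lower central quotients}\label{results-determination}

\begin{mainthm}[{\cite[Theorem D]{Stees}}]\label{THMmain}
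Fix a link $L$ and let $n\geq2$. The set $I_\theta$ depends only on $\theta$, the relations $\sim$ and $\approx$ are equivalence relations, and $\mubar_n(L')$ does not depend on the basing. Let $f'$ and $f''$ be $n$-basings for $L'$ and $L''$ relative to $L$. Within each of the following four groups, the statements are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
\item The basing $f'$ lifts to an $(n+1)$-basing.
\item $\mubar_n(L',f')$ vanishes.
\item $\mubar_{n+1}(L',g)$ is defined for some lift $g$ of $f'$.
\end{enumerate}
\smallskip
\begin{enumerate}[label=\textup{(\arabic*$'$)},itemsep=0pt]
\item There is an $(n+1)$-basing for $L'$ relative to $L$.
\item $\mubar_n(L')$ vanishes.
\item $\mubar_{n+1}(L')$ is defined.
\end{enumerate}
\smallskip
\begin{enumerate}[label=\textup{(\arabic*)},start=4,itemsep=0pt]
\item The basing $(f')^{-1}f''$ lifts to an $(n+1)$-basing.
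\item $\mubar_n(L',f')=\mubar_n(L'',f'')$.
\end{enumerate}
\smallskip
\begin{enumerate}[label=\textup{(\arabic*$'$)},start=4,itemsep=0pt]
\item There is an $(n+1)$-basing for $L''$ relative to $L'$.
\item $\mubar_n(L')=\mubar_n(L'')$.
\end{enumerate}
\end{mainthm}

\subsection{The cap product criterion}\label{results-cap}

The group $A=\Gamma_n/\Gamma_{n+1}$ is central in $\Gamma/\Gamma_{n+1}$, so conjugation makes it a $\Z[G]$-module. Let $q:P\to B_n$ be the mapping path fibration of $p$. Thus $P$ contains $B_{n+1}$ as a strong deformation retract, and $q$ restricts to $p$ there. The fiber is a $K(A,1)$, and the associated local system is the module $A$.

The inclusion $E\subset B_{n+1}\subset P$ restricts to a section of $q$ over $\partial E\sqcup\{*\}$. Adding a disjoint point to the subspace does not change relative $H^2$, so the Obstruction Theorem provides a class
\[ k_n(L)\in H^2(B_n,\partial E;A). \]

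\begin{mainthm}\label{THMcap}
Let $n\geq2$. An $n$-basing $f$ for $L'$ relative to $L$ lifts to an $(n+1)$-basing if and only if
\[ k_n(L)\cap\theta_n(L',f)=0\in H_1(B_n;A)\quad\text{and}\quad k_n(L')\cap\theta_n(L,f^{-1})=0\in H_1(B'_n;A'). \]
\end{mainthm}

Both equations are needed. Take $G=\{1\}$, $n=2$, and the empty links in $M=T^3$ and $M'=\#^3(S^1\times S^2)$. The first equation holds because $A=0$, but $\pi'/\Gamma'_3$ is nonabelian and $\pi/\Gamma_3=\Z^3$.

\section{\texorpdfstring{$n$}{n}-basings}\label{nbasing}

\begin{lemma}\label{lemgroupoid}
Composites of $n$-basings are $n$-basings, and every $n$-basing has an inverse. Reduction of admissible maps preserves composites and identities. Hence it takes $(n+1)$-basings to $n$-basings and preserves inverses.
\end{lemma}

\begin{proof}
The claim about composites is clear. An $n$-basing is a homotopy equivalence by Whitehead's theorem, and it identifies the subcomplexes $\partial E'\sqcup\{*\}$ and $\partial E\sqcup\{*\}$. A homotopy equivalence which is the identity on a common subcomplex has a homotopy inverse relative to that subcomplex \cite[Proposition 0.19]{Hatcher}. This gives the inverse basing. By the extension property, $\overline g$ is the unique admissible map with $\overline gp'\simeq pg$ as maps of pairs. Therefore $\overline{gh}=\overline g\,\overline h$ and $\overline{\id}=\id$.
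\end{proof}

\subsection{On the algebraic description of an \texorpdfstring{$n$}{n}-basing}\label{nbasing-alg}

This subsection compares Definition~\ref{defbasing} with \cite[Definition 3.1]{Stees}. It is not used in the proofs of Theorems~\ref{THMmain} and~\ref{THMcap}.

A path $\tau_i$ in $E$ from $*$ to the $i^{\text{th}}$ boundary torus $T_i$ determines a homomorphism $\iota_i:H_1(T_i)=\pi_1(T_i)\to\pi/\Gamma_n$. An \emph{algebraic $n$-basing} is a pair $\Phi=(\phi,\phi_\partial)$, where $\phi:\pi'/\Gamma'_n\to\pi/\Gamma_n$ is an isomorphism over $G$ and $\phi_\partial:H_1(\partial E')\to H_1(\partial E)$ is induced by an admissible homeomorphism. One requires that for all paths $\tau'_i$ there be paths $\tau_i$ with $\phi\iota'_i=\iota_i\phi_\partial$ on each $H_1(T_i')$. A \emph{lift} of $\Phi$ is an algebraic $(n+1)$-basing $(\widetilde\phi,\phi_\partial)$ such that $\widetilde\phi$ induces $\phi$.

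\begin{lemma}\label{lemalg}
Every $n$-basing induces an algebraic $n$-basing, and every algebraic $n$-basing arises in this way.
\end{lemma}

\begin{proof}
Given $f$, take the homomorphisms it induces. Since $\pi\to\pi/\Gamma_n$ is onto, each path $f\tau'_i$ is homotopic rel endpoints to a path $\tau_i$ in $E$, and these paths satisfy the requirement.

Conversely, given $(\phi,\phi_\partial)$, choose the $\tau'_i$ to be embedded arcs which meet one another only at $*$ and meet $\partial E'$ only at their ends. Let $Y\subset E'$ be the connected subcomplex formed by $*$, these arcs, and $\partial E'$. Map $\partial E'$ to $\partial E$ by an admissible homeomorphism inducing $\phi_\partial$, and map $\tau'_i$ along $\tau_i$, prolonged within $T_i$ to the correct endpoint. The resulting map $Y\to B_n$ agrees on $\pi_1$ with the restriction of a map $B'_n\to B_n$ inducing $\phi$. As $B_n$ is aspherical, the two maps on $Y$ are homotopic. Homotopy extension now gives the required $n$-basing.
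\end{proof}

Thus the existence of an $n$-basing means the same thing in both descriptions. It is further asserted in \cite[Lemma 3.2 and Proposition 4.2]{Stees} that $\Phi$ determines $f$. We avoid this assertion because it can fail.

\begin{example}\label{ex}
Let $G=\{1\}$, and let $L\subset S^3$ be the split union of a Hopf link and an unknot, with meridians $x,y,z$. Then $B_2$ is a $K(\Z^3,1)$, and $\pi_1(T_1)$ maps isomorphically to $\langle x,y\rangle$. So the inclusion of $T_1$ extends to a homotopy equivalence $w:T_1\times S^1\to B_2$. Identify $E$ with $E\cup(T_1\times[0,1])$, and map it to $B_2$ by the inclusion on the first piece and by $w$ on the collar. This defines a 2-basing $f$ which induces $(\id,\id)$. However, $\theta_2(L,f)-\theta_2(L,\id)$ is the image of a generator of $H_3(B_2)\cong\Z$, and this group injects into $H_3(B_2,\partial E)$.
\end{example}

The same dependence on a boundary homotopy is discussed in \cite[Section 1.2]{DNOP}, in connection with the indeterminacy of triple linking numbers. To account for it, we interpret the invariant of an algebraic basing as the set of its possible values:
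\[ \mubar_n(L',\Phi)=\{\,\mubar_n(L',f)\mid f\text{ induces }\Phi\,\}. \]
Whenever the definition in \cite{Stees} is unambiguous, this set consists of the single value defined there.

\begin{corollary}\label{CORalg}
All the equivalences of Theorem~\ref{THMmain} hold with algebraic basings in place of basings.
\end{corollary}

We prove this at the end of Section~\ref{proofs}.

\section{Characterization for \texorpdfstring{$\mubar_n$}{mu n}}\label{proofs}

Throughout this section $n\geq2$.

\subsection{Proof of Theorem~\ref{THMcap}}\label{proofs-cap}

\begin{lemma}\label{lemH1}
For every link and every $\Z[G]$-module $N$, the inclusion induces an isomorphism $H_1(E;N)\to H_1(B_n;N)$.
\end{lemma}

\begin{proof}
Let $C\subset D$ be the cellular chain complexes of the $G$-covers of $E$ and $B_n$. They coincide in degrees 0 and 1. The covers have fundamental groups $\Gamma$ and $\Gamma/\Gamma_n$, and $\Gamma_n\subseteq[\Gamma,\Gamma]$, so $H_1(C)\to H_1(D)$ is an isomorphism. In other words, $\partial C_2=\partial D_2$. Hence $N\otimes_{\Z[G]}C$ and $N\otimes_{\Z[G]}D$ have the same 1-cycles and the same 1-boundaries.
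\end{proof}

\begin{lemma}\label{lemlift}
An $n$-basing $f$ for $L'$ relative to $L$ lifts to an admissible map of level $n+1$ if and only if $k_n(L)\cap\theta_n(L',f)=0$.
\end{lemma}

\begin{proof}
Write $k=k_n(L)$ and $e=f|_{E'}:(E',\partial E')\to(B_n,\partial E)$. By naturality of the cap product, the composite
\[ H^2(E',\partial E';A)\xrightarrow{\ \cap[E']\ }H_1(E';A)\xrightarrow{\ e_*\ }H_1(B_n;A) \]
sends $e^*k$ to $k\cap e_*[E']=k\cap\theta_n(L',f)$. The first arrow is an isomorphism by duality. The second is an isomorphism by Lemma~\ref{lemH1} for $L'$, since $f$ is a homotopy equivalence over $G$. It therefore suffices to show that $f$ lifts if and only if $e^*k=0$.

If $e^*k=0$, the Obstruction Theorem gives a based lift $E'\to P$ of $e$ which equals $e$ on $\partial E'$. Retracting $P$ to $B_{n+1}$, we obtain $g:E'\to B_{n+1}$ with $g=e$ on $\partial E'$ and $pg\simeq e$ rel $\partial E'$. This map is over $G$. By the extension property it extends to an admissible map with reduction $f$.

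Conversely, if $f=\overline g$, then $e\simeq pg|_{E'}$ as maps of pairs. The latter map has the lift $g|_{E'}$, which agrees with the chosen section on $\partial E'\sqcup\{*\}$. So $e^*k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMcap}]
If an $(n+1)$-basing $g$ lifts $f$, then $g^{-1}$ lifts $f^{-1}$, and both cap products vanish by Lemma~\ref{lemlift}.

Conversely, if both vanish, Lemma~\ref{lemlift} gives admissible lifts $g$ of $f$ and $h$ of $f^{-1}$. The endomorphism $\alpha=g_*h_*$ of $\pi/\Gamma_{n+1}$ induces the identity on $\pi/\Gamma_n$, so $\alpha(x)\in xA$ for all $x$. Since $A$ is central in $\Gamma/\Gamma_{n+1}$, it follows that $\alpha$ fixes $[x,y]$ for all $x,y\in\Gamma/\Gamma_{n+1}$. As $n\geq2$, every element of $A$ is a product of such commutators. Thus $\alpha$ is the identity on $A$ and on the quotient by $A$, so it is bijective. By symmetry $h_*g_*$ is bijective as well. Hence $g_*$ is an isomorphism, and $g$ is an $(n+1)$-basing.
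\end{proof}

\begin{corollary}\label{corequal}
If $\theta_n(L',f')=\theta_n(L'',f'')$, then $u=(f')^{-1}f''$ lifts to an $(n+1)$-basing.
\end{corollary}

\begin{proof}
By \eqref{eqnatural}, we have $\theta_n(L'',u)=\theta_n(L',\id)$ and $\theta_n(L',u^{-1})=\theta_n(L'',\id)$. The two cap products which Theorem~\ref{THMcap} assigns to $u$ are therefore $k_n(L')\cap\theta_n(L',\id)$ and $k_n(L'')\cap\theta_n(L'',\id)$. They vanish by Lemma~\ref{lemlift}, because identity maps lift.
\end{proof}

\subsection{Proof of Theorem~\ref{THMmain}}\label{proofs-main}

\begin{proof}
Consider all pairs $(L',f')$ in which $f'$ is an $n$-basing for $L'$ relative to $L$. Write $(L',f')\equiv(L'',f'')$ if $(f')^{-1}f''$ lifts to an $(n+1)$-basing. By Lemma~\ref{lemgroupoid}, this is an equivalence relation. The class of $(L',f')$ consists of the pairs $(L'',f'\overline g)$, where $g$ is an $(n+1)$-basing for some $L''$ relative to $L'$. By \eqref{eqnatural}, the set of values of $\theta_n$ on this class is exactly $f'_*p'_*\cR_{n+1}(L')$.

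Corollary~\ref{corequal} says that different classes have disjoint sets of values. These sets therefore partition $\cR_n(L)$, and $I_\theta$ is the part containing $\theta$. This proves that $I_\theta$ depends only on $\theta$, that $\sim$ is an equivalence relation, and that (4) is equivalent to (5).

It follows that $\theta_n(L',f')\approx\theta_n(L'',f'')$ if and only if $(f')^{-1}af''$ lifts to an $(n+1)$-basing for some $n$-basing $a$ for $L$ relative to itself. As $a$ varies, $(f')^{-1}af''$ runs through all $n$-basings for $L''$ relative to $L'$. So this condition is equivalent to (4$'$). Since (4$'$) is an equivalence relation on links and does not involve $f'$ or $f''$, the relation $\approx$ is an equivalence relation, $\mubar_n(L')$ is independent of the basing, and (4$'$) is equivalent to (5$'$).

Applying these two equivalences to the pairs $(L,\id)$ and $(L',f')$ gives (1)$\iff$(2) and (1$'$)$\iff$(2$'$). Finally, what we have proved applies also at level $n+1$, so $\mubar_{n+1}$ is defined precisely when an $(n+1)$-basing is available. This gives (1)$\iff$(3) and (1$'$)$\iff$(3$'$).
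\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORalg}]
The primed statements are unchanged, by Lemma~\ref{lemalg}. As above, (1)--(3) follow from the equivalence of (4) and (5), which we now prove. Let $\Phi'$ and $\Phi''$ be algebraic $n$-basings for $L'$ and $L''$ relative to $L$.

If $\mubar_n(L',\Phi')=\mubar_n(L'',\Phi'')$, then $\mubar_n(L',f')=\mubar_n(L'',f'')$ for some $f'$ and $f''$ inducing $\Phi'$ and $\Phi''$. By Theorem~\ref{THMmain}, $(f')^{-1}f''$ lifts to an $(n+1)$-basing, which induces a lift of $(\Phi')^{-1}\Phi''$.

Conversely, a lift of $(\Phi')^{-1}\Phi''$ is induced by an $(n+1)$-basing $g$, by Lemma~\ref{lemalg}. Then $f'\mapsto f'\overline g$ is a bijection from the basings inducing $\Phi'$ to those inducing $\Phi''$. It preserves $\mubar_n$ by Theorem~\ref{THMmain}, so $\mubar_n(L',\Phi')=\mubar_n(L'',\Phi'')$.
\end{proof}

\section{Relationships to previous work}\label{previous}

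\subsection{The bordism proof}

Theorem~\ref{THMmain} and the invariants it concerns are due to Stees. The case $m=0$, $G=\{1\}$, and the pattern of Definition~\ref{defmu}, are due to Cha--Orr \cite{ChaOrr}, who also treat transfinite lengths.

The main step in \cite{Stees} is Theorem 7.1 of that paper, which is our Corollary~\ref{corequal}. There, equality of the $\theta$-invariants is converted into a 4-dimensional bordism over $X_n(L)$. Transversality produces a surface in the bordism, and 5-dimensional handles are attached to join its components. The lifting obstructions for the two links are then compared with a third obstruction on the exterior of the surface, using duality in that 4-manifold and a universal coefficient spectral sequence. Lemmas~\ref{lemH1} and~\ref{lemlift} take the place of these steps. The two obstructions no longer need a cobordism to relate them, since each is computed from $\theta_n$.

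We have kept several ingredients of that proof: the relative lifting problem with coefficients in $\Gamma_n/\Gamma_{n+1}$, the use of an isomorphism on twisted first homology, and the device of lifting in both directions and examining commutators. The construction in Lemma~\ref{lemalg} is also from \cite{Stees}, and Section~\ref{proofs-main} condenses the formal deductions made there and in \cite{ChaOrr}.

\subsection{Cap products with the fundamental class}

Cap products with the image of the fundamental class in a nilpotent quotient go back to V.~Turaev \cite{Turaev}. With other coefficients, they and their naturality appear in the realization theorems of \cite{ChaOrr} and \cite[Theorems C and E]{Stees}.

For a free group $F$, the extension $F/F_{n+1}\to F/F_n$ has a spectral sequence differential $H_3(F/F_n)\to H_1(F)\otimes F_n/F_{n+1}$, which is, up to sign, cap product with the extension class. S.~Morita used it to recover the Johnson homomorphisms from classes in $H_3(F/F_n)$ \cite{Morita}; see Igusa--Orr \cite{IgusaOrr} for the relation between this homology group and Milnor's invariants. Theorem~\ref{THMcap} uses a relative version of that cap product with twisted coefficients.

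\end{document}
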